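\documentclass[reqno]{amsart}
\usepackage{textcomp,amsmath,amssymb,amsthm,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\No}{\textnumero\,}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Toric models via pencils]{Toric models of smooth Fano threefolds via pencils of rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J45, 14E08; Secondary 14J26, 14M25.}
\keywords{Toric models, Fano threefolds, rational elliptic surfaces}

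\begin{abstract}
Loginov, Moraga, and Vasilkov showed that a general rational smooth Fano threefold has an anticanonical boundary crepant birational to the toric boundary of $\pp^3$. We give a short proof of their theorem. It rests on one criterion, for boundaries made of a rational surface and a member of a pencil of surfaces that are rational over $\cc(t)$. We use neither the computation of the coregularity of Fano threefolds nor the volume preserving classification of quartic surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Iskovskikh, Mori, and Mukai, smooth Fano threefolds form $105$ deformation families. The general member is rational in exactly $88$ of them, see~\cite{MM81,AB92,IP99}. For a rational Fano variety $X$, one can ask for a birational map to projective space under which the invariant volume form of the torus acquires no zeros on $X$. Such a map gives a toric model of $X$ (Definition~\ref{def:toric}). The purpose of this article is to give a simple proof of the following theorem of Loginov, Moraga, and Vasilkov~\cite{LMV24}.

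\begin{introthm}\label{thm:main}
Let $X$ be a smooth Fano threefold which is rational and general in its deformation family. Then there is a divisor $D\in|-K_X|$ such that
\[
(X,D)\simeq_{\rm cbir}(\pp^3,H_0+H_1+H_2+H_3),
\]
where $H_0,\dots,H_3$ are the coordinate planes.
\end{introthm}

The argument needs generality in only two families. It therefore also gives the next statement, which was known by combining~\cite{LMV24} with~\cite{AFMY26}.

\begin{introthm}\label{thm:all}
Every smooth member of the $88$ families admits a toric model, with the possible exception of special members of the families \No 1.6 and \No 10.1.
\end{introthm}

\subsection{Earlier work}
The proof in~\cite{LMV24} has three layers. Avilov, Loginov, and Przyjalkowski~\cite{ALP23} construct boundaries of coregularity zero, family by family. These boundaries are then carried to $\pp^3$ by chains of birational maps. Finally, one applies the theorem of Ducat~\cite{Du24}, whose proof sorts quartic surfaces into eleven families and connects them by volume preserving maps.

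More recently, Alves da Silva, Figueroa, Moraga, and Y\'a\~nez~\cite{AFMY26} proved that in $87$ families the general member is of cluster type, which is stronger than having a toric model. They solve interpolation problems for the individual families and use criteria for fibrations. They also show that the general member of the remaining family, \No 1.6, is not of cluster type.

\subsection{The approach}
We replace the three layers by one criterion. Call a base point free linear system \emph{good} if every pencil through a general member has its generic member rational over $\cc(t)$ (Definition~\ref{def:good}). Systems of planes, of quadrics, and of quintic del Pezzo surfaces are good.

\begin{introthm}\label{thm:criterion}
Let $X$ be a smooth projective threefold and let $B\subset X$ be a normal rational surface such that $|-K_X-B|$ is good. Suppose that $A_0\in|-K_X-B|$ cuts out a curve with a node on the minimal resolution of $B$. Then $(X,A_0+B)$ admits a toric model.
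\end{introthm}

The idea is that a pencil through $A_0$ turns $B$ into a pencil of plane cubics $F=tG$, and that this plane model of $B$ extends to the whole threefold. The volume form then becomes
\[
\dlog\Big(t-\frac FG\Big)\wedge\frac{dx\wedge dy}{G},
\]
which is toric because the cubic $G=0$ has a node. In Section~\ref{sec:pencils} we prove this, and we show that the node exists under a numerical condition.

It remains to write $-K_X\sim A+B$ with $|A|$ good, possibly after a blow-up and a flop. In the main series, the double projection from a line does this (Section~\ref{sec:main}). Outside the main series, we use the theorem of Mori and Mukai that $-K_X$ is a sum of two base point free divisors. For degree reasons one of the two is good, except in seven families, where we first blow up a line, and in two families of products (Section~\ref{sec:rest}). In particular, we do not have to fit a boundary to the centers of the blow-ups in the classification.

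Several ingredients come from the papers above. Boundaries with two components meeting in a nodal curve, and the use of projections from lines to find them in the main series, appear in~\cite{ALP23}. The projections in Lemma~\ref{lem:line} are those of~\cite{LMV24}. The normal form displayed above is the one that Ducat reaches, by other means, for pairs on $\pp^3$. What we add is Theorem~\ref{thm:criterion}, Proposition~\ref{prop:node}, and their combination with the splitting theorem.

\section{Preliminaries}

Varieties are projective and defined over $\cc$, unless they are said to be defined over $\kk=\cc(t)$. We write \emph{free} for base point free. A \emph{node} of a divisor on a smooth surface is a point where it has analytic equation $xy=0$. We put no condition on the other points of a divisor with a node. We denote by $Q$ the smooth quadric threefold and by $V_d$ a smooth del Pezzo threefold of degree $d$.

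\subsection{Toric models}
We work with volume forms, as in~\cite{CK16}.

\begin{definition}\label{def:toric}
Two pairs are \emph{crepant birational}, written $\simeq_{\rm cbir}$, if they have the same log pullback to some common resolution. A pair $(X,D)$ of dimension $n$ \emph{admits a toric model} if $(X,D)\simeq_{\rm cbir}(\pp^n,H_0+\dots+H_n)$. The variety $X$ \emph{admits a toric model} if $(X,D)$ does for some $D\in|-K_X|$. A rational $n$-form on $X$ is \emph{toric} if it equals $c\,\dlog x_1\wedge\dots\wedge\dlog x_n$ with $c\in\cc^*$ and $\cc(X)=\cc(x_1,\dots,x_n)$.
\end{definition}

Let $X$ be smooth and let $\omega$ be a toric form with $\operatorname{div}\omega=-D$ and $D\geq0$. Then $(X,D)$ admits a toric model. Indeed, on a resolution of the map $(x_1,\dots,x_n)\colon X\dashrightarrow\pp^n$ both log pullbacks equal $-\operatorname{div}\omega$. In particular, $(X,D)$ is automatically log canonical. Every toric model arises in this way. Hence, if $X'$ is obtained from $X$ by blow-ups and flops and admits a toric model, then so does $X$.

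\subsection{Rational surfaces}\label{subsec:surfaces}
Let $T$ be a smooth rational surface. Every member of $|-K_T|$ is connected, since $H^1(T,K_T)=0$. If $N$ is a free divisor with $N^2=0$ and $-K_T\cdot N>0$, then $N\sim kf$, where $|f|$ is a free pencil of rational curves. In this case $-K_T\cdot f=2$ and $h^0(N)=k+1$.

The second part of the next lemma is a special case of~\cite[Proposition 1.3]{GHK15}.

\begin{lemma}\label{lem:cubic}
Let $\eta$ be a $2$-form on $T$ such that $G=-\operatorname{div}\eta$ is effective and has a node.
\begin{enumerate}
\item The same holds after blowing up a point of $G$ or contracting a $(-1)$-curve.
\item If there is a birational morphism $T\to\pp^2$, then $\eta$ is toric.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Blowing up the node produces two nodes, and other blow-ups do not affect it. Let $e$ be a $(-1)$-curve through the node. Since $G\cdot e=1$, the curve $e$ is one of the two branches, and $(G-e)\cdot e=2$. So $G-e$ meets $e$ transversally at two points, and its image has a node.

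(2) By (1), we may assume that $T=\pp^2$ and $\eta=dx\wedge dy/(xy+q(x,y))$, where $q$ is a cubic form. Put $s=y/x$ and $u=x/(s+xq(1,s))$. Then $\cc(u,s)=\cc(x,y)$ and $\eta=\dlog u\wedge\dlog s$.
\end{proof}

We use three classical facts over $\kk$. Smooth conics have $\kk$-points (Tsen), so geometrically integral quadric surfaces are $\kk$-rational. Smooth quintic del Pezzo surfaces are $\kk$-rational~\cite{SD72}. A $\kk$-rational smooth surface $S$ which is minimal over $\kk$ has $K_S^2\geq5$~\cite[\S4]{Isk96}.

\section{Pencils of rational surfaces}\label{sec:pencils}

In this section $X$ is a smooth projective threefold. The \emph{generic member} of the pencil spanned by $A_0=\{s_0=0\}$ and $A_1=\{s_1=0\}$ is the surface $\{s_1=ts_0\}\subset X_\kk$. If the pencil has no fixed component, the function field of this surface is $\cc(X)$, with $t=s_1/s_0$.

\begin{definition}\label{def:good}
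A free linear system $|A|$ on $X$ is \emph{good} if a general $A_1\in|A|$ is a smooth rational surface and, for every $A_0\neq A_1$ in $|A|$, the generic member of the pencil spanned by $A_0$ and $A_1$ is $\kk$-rational.
\end{definition}

\begin{lemma}\label{lem:good}
Let $|A|$ be a free linear system whose general member is a smooth rational surface, and let $\pi\colon X\to Y$ be a birational morphism. Then $|A|$ is good in each of the following cases:
\begin{enumerate}
\item $Y\subset\pp^N$ and $\pi_*A$ has degree at most $2$;
\item $Y=V_5$ and $A$ is the pullback of a hyperplane section, or $|A|$ is a pencil of quintic del Pezzo surfaces;
\item $Y$ is a $\pp^1$-bundle over a smooth rational surface $W$, and $\pi_*A$ has degree at most $1$ on the fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
The generic member $S$ of a pencil through $A_1$ is smooth and geometrically rational, and $\pi$ maps it birationally onto its image. In (1), the image is a plane or a quadric. In (2), the surface $S$ is birational to a smooth quintic del Pezzo surface. In (3), it is birational to $W_\kk$ or to the product of $\pp^1$ and a smooth conic. All of these are $\kk$-rational.
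\end{proof}

\subsection{The criterion}
The next lemma extends a plane model of an anticanonical curve to the ambient surface. Its last step is the classical use of quadratic transformations centered on a cubic, cf.~\cite{Pan07}.

\begin{lemma}\label{lem:plane}
Let $S$ be a smooth $\kk$-rational surface, and let $\sigma$ be a $2$-form on $S$ with $\operatorname{div}\sigma=-C$, where $C$ is a smooth curve with a $\kk$-point. Then every embedding $\iota\colon C\to\pp^2_\kk$ as a cubic extends to a birational map $S\dashrightarrow\pp^2_\kk$ that takes $\sigma$ to a form with divisor $-\iota(C)$.
\end{lemma}

\begin{proof}
The curve $C$ and the equality $\operatorname{div}\sigma=-C$ are preserved when we contract disjoint $(-1)$-curves or blow up a closed point of $C$. Passing to a minimal model, we get $K_S^2\geq5$. Blowing up a $\kk$-point of $C$ repeatedly, we get $K_S^2=4$. Let $e$ be the last exceptional curve and put $L=-K_S-e$.

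We have $h^0(L)\geq h^0(-K_S)-2\geq3$, $L\cdot C=3$, and $h^0(L-C)=h^0(-e)=0$. Hence $H^0(S,L)\to H^0(C,L|_C)$ is an isomorphism. So $|L|$ has no base points on $C$, and it defines a map $S\dashrightarrow\pp^2_\kk$ which embeds $C$ as a cubic. This map is dominant, since a rational surface does not dominate a curve of genus one. The moving part $M$ of $|L|$ satisfies $-K_S\cdot M=3$. Thus $M^2$ is odd, and $M^2\leq9/4$ by the Hodge index theorem. So $M^2=1$ and the map is a birational morphism. We may therefore assume that $S=\pp^2_\kk$.

Let $\lambda$ and $\lambda'$ be the hyperplane classes on $C$ given by $C\subset S$ and by $\iota$. If $\lambda\sim\lambda'$, a projective transformation finishes the proof. Otherwise choose a reduced divisor $Z\in|2\lambda-\lambda'|$. It consists of three geometric points, which are not collinear. The quadratic transformation centered at $Z$ blows up $Z$, contracts three disjoint $(-1)$-curves, and embeds $C$ by $|2\lambda-Z|=|\lambda'|$. This returns us to the first case.
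\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\omega$ be a $3$-form with divisor $-A_0-B$. Take a general $A_1\in|A_0|$ and a function $t$ with divisor $A_1-A_0$. The curve $A_1\cap B$ is smooth and avoids $\operatorname{Sing}B$. It is nonempty, being anticanonical on the rational surface $A_1$.

\medskip
\noindent\textit{Step 1: The surface $B$.}
Let $\mu\colon T\to B$ be the minimal resolution, and write $K_T+\Delta=\mu^*K_B$ with $\Delta\geq0$ exceptional. The divisor $\mu^*A_1+\Delta$ is anticanonical, hence connected. So $\Delta=0$ and
\begin{equation}\label{eq:crepant}
-K_T\sim\mu^*A_1 .
\end{equation}
In particular, $\operatorname{Res}_B\omega$ has divisor $-\mu^*A_0$ on $T$.

The pencil spanned by $\mu^*A_0$ and $\mu^*A_1$ has a smooth irreducible member. Blowing up its base points, we get a genus one fibration $t\colon T'\to\pp^1$ with anticanonical fibers. Every $(-1)$-curve on $T'$ is a section. So $T'$ is a relatively minimal rational elliptic surface with a section, and there is a birational morphism $T'\to\pp^2$~\cite[Lecture IV]{Mir89}. The fibers map to a pencil of cubics $F=tG$, where $G=0$ corresponds to $A_0$. In affine coordinates $x,y$, after scaling $\omega$, we have
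\[
\operatorname{Res}_B\omega=\eta:=\frac{dx\wedge dy}{G},
\]
since both sides have the same divisor on $\pp^2$. By Lemma~\ref{lem:cubic}, the form $\eta$ is toric.

\medskip
\noindent\textit{Step 2: The generic member.}
Let $S$ be the generic member of the pencil spanned by $A_0$ and $A_1$, and put $C=S\cap B_\kk$. Both are smooth, because $A_1$ and $A_1\cap B$ are. Write $\omega=dt\wedge\sigma$, where $\sigma$ is a $2$-form on $S$. For general $c\in\cc$, let $S_c$ be the member $t=c$ of the pencil. The form $\omega/(t-c)$ has divisor $-S_c-B$ and residue $\sigma|_{S_c}$ along $S_c$. Hence $\operatorname{div}\sigma=-C$. The curve $C$ is the generic fiber of $T'\to\pp^1$. So it has a $\kk$-point, and Step~1 embeds it in $\pp^2_\kk$ as the cubic $F=tG$.

\medskip
\noindent\textit{Step 3: Comparison of residues.}
By Lemma~\ref{lem:plane}, the functions $x,y$ extend from $B$ to $X$ in such a way that $\cc(X)=\cc(t,x,y)$, the divisor $B$ becomes $\{F=tG\}$, and
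\[
\omega=h(t)\,\frac{dt\wedge dx\wedge dy}{tG-F}=h(t)\,\dlog\Big(t-\frac FG\Big)\wedge\eta
\]
for some $h\in\kk^*$. The residue of the right side along $B$ is $h(F/G)\,\eta$. By Step~1, we get $h=1$. Since $\eta$ is toric, so is $\omega$.
\end{proof}

\subsection{Existence of a node}

\begin{proposition}\label{prop:node}
Let $-K_X\sim A+B$, where $|A|$ is good. Then $X$ admits a toric model in each of the following cases:
\begin{enumerate}
\item $B$ is a normal rational surface and $A^2\cdot B>0$;
\item $-K_X$ is very ample, and $|B|$ is free and big with rational general member.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $A$ general, and put $C=A\cap B$, $N=A|_A$, and $d=A^2\cdot B$. Since $X$ is rational, $H^0(X,A)\to H^0(A,N)$ is surjective. We claim that the system cut out by $|A|$ on $C$ contains a pencil with a fixed part $Z$ of degree $d-2$. If $N$ is big, then $H^1(N-C)=H^1(K_A+N)=0$. The system is then complete and free, so $d\geq2$ and any $Z$ will do. Otherwise $N\sim kf$ with $f\cdot C=2$, and we let $Z$ be cut out by $k-1$ members of $|f|$.

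Let $T$ be the minimal resolution of $B$. By~\eqref{eq:crepant}, whose proof did not use the node, $C$ is an anticanonical curve on $T$ with $C^2=d$. Blow up the points of $Z$ one after another on the strict transforms of $C$. We get a weak del Pezzo surface $T_2$ of degree $2$. The pencil above and the equation of $C$ give three independent sections of $-K_{T_2}$. As $h^0(-K_{T_2})=3$, every member of $|-K_{T_2}|$ comes from $|A|$. By Lemma~\ref{lem:cubic}(1) and Theorem~\ref{thm:criterion}, it suffices to find one with a node.

The anticanonical model of $T_2$ is a double plane branched along a quartic with simple singularities~\cite[Chapter 8]{Dol12}. If some component of the quartic is not a line, we pull back its tangent line at a general point. Otherwise the quartic consists of four lines which are not all concurrent. Then it has an ordinary double point, and we pull back a general line through that point. In both cases the pullback has a node.

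(2) By (1), we may assume that $A^2\cdot B=0$. Take $A$ general. As $B|_A$ is big and $A|_A$ is free, we get $A|_A\sim0$. So $B|_A\sim-K_X|_A\sim-K_A$ is very ample. Moreover, $H^1(B-A)=H^1(K_X+2B)=0$. Hence the morphism $\phi$ given by $|B|$ embeds $A$ anticanonically.

The dual variety of a smooth non-linear surface is a hypersurface. So a general hyperplane tangent to $\phi(A)$ at a general point $p$ cuts out on $A$ a curve with a node at $p$. Since $\phi$ is an immersion at $p$, the corresponding $B_0\in|B|$ is smooth at $p$. Let $t$ be a ratio of two sections of $\oo_X(A)$ which is a local equation of $A$ at $p$. Then $t|_{B_0}$ has a nondegenerate critical point. This persists for all members of $|B|$ close to $B_0$, and some of these are smooth rational surfaces. Theorem~\ref{thm:criterion} applies to them.
\end{proof}

\section{Fano threefolds of the main series}\label{sec:main}

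Let $X\subset\pp^{g+1}$ be a smooth Fano threefold whose Picard group is generated by $H=-K_X$, of genus $g=7,9,10$, or $12$. These are the families \No 1.6, 1.8, 1.9, and 1.10. The threefold $X$ contains a line $L$. If $X$ is general, then every line is \emph{ordinary}, that is, has normal bundle $\oo\oplus\oo(-1)$~\cite[\S\S4.2--4.4]{IP99}. Let $Y$ be the blow-up of $L$, with exceptional divisor $E$.

\begin{theorem}[{\cite{Isk89}, \cite[\S4.3]{IP99}}]\label{thm:double}
The divisor $-K_Y$ is free and big, and the morphism $Y\to V$ to the anticanonical model is small. Its flop $Y^+$ is smooth, and the transform $A$ of $H-2E$ on $Y^+$ is free. For $g=7$, the system $|A|$ is a pencil of quintic del Pezzo surfaces. For $g=9,10,12$, it defines a birational morphism onto $\pp^3$, $Q\subset\pp^4$, and $V_5\subset\pp^6$, respectively.
\end{theorem}

Let $B\subset Y^+$ be the strict transform of $E$. Then $B$ is rational, $-K_{Y^+}\sim A+B$, and $|A|$ is good by Lemma~\ref{lem:good}. The following lemma is known to experts (cf.~\cite{Pro90,DFK25}), and we include a proof.

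\begin{lemma}\label{lem:normal}
If $L$ is ordinary, then $B$ is normal.
\end{lemma}

\begin{proof}
We have $E\simeq\mathbb F_1$, and $-K_Y|_E$ is the very ample class of a cubic scroll, which has five sections. Since $h^0(H-E)-h^0(H-2E)=g-(g-5)=5$, the surface $E$ embeds in $V$.

The singularities of $V$ are Gorenstein and terminal, so they are isolated hypersurface singularities. Near a singular point on $E$, write $V=\{xu+yv=0\}\subset\cc^4$ and $E=\{x=y=0\}$, where $x,y$ are two of the coordinates and $u,v$ are functions vanishing at the origin. Consider
\[
V'=\{\lambda y-\mu x=\lambda u+\mu v=0\}\subset\cc^4\times\pp^1_{\lambda:\mu}.
\]
The map $V'\to V$ has fiber $\pp^1$ over the origin and is an isomorphism elsewhere. So the complete intersection $V'$ is normal. The transform of $-E$ on $V'$ is relatively ample, whereas $E$ is relatively ample on $Y$. By the uniqueness of flops~\cite[\S6.1]{KM98}, we have $V'=Y^+$ locally over $V$. In these coordinates $B=\{x=y=\lambda u+\mu v=0\}$.

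Suppose that $B$ is singular along $\pp^1$. Then, at the origin, $du$ and $dv$ lie in the span of $dx$ and $dy$. The determinant of the two covectors $\lambda\,dy-\mu\,dx$ and $\lambda\,du+\mu\,dv$ is a quadratic form in $(\lambda,\mu)$. At a zero of this form $Y^+$ is singular, a contradiction. So the Cartier divisor $B$ has isolated singularities, and it is normal.
\end{proof}

\begin{lemma}\label{lem:g9}
If $g\geq9$ and $X$ contains an ordinary line, then $X$ admits a toric model.
\end{lemma}

\begin{proof}
The pushforward of $B\sim-K_{Y^+}-A$ to $\pp^3$, $Q$, or $V_5$ is nonzero, so $A^2\cdot B>0$. Apply Proposition~\ref{prop:node}(1) to $Y^+$.
\end{proof}

\begin{lemma}\label{lem:g7}
A general $X$ of genus $7$ admits a toric model.
\end{lemma}

\begin{proof}
The flopping curves lie in the base locus of the pencil $|H-2E|$. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:normal}, it is enough to find a member whose restriction to $E$ has a node outside the base locus.

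By Mukai's theorem~\cite{Muk89}, the threefold $X$ is a transversal section of the spinor tenfold $\Sigma\subset\pp^{15}$ by seven hyperplanes. The group $\operatorname{Aut}\Sigma$ is transitive on the lines of $\Sigma$. So we may fix $L$ and take seven general hyperplanes through it. An open cell of $\Sigma$ is the space of skew $5\times5$ matrices $(x_{ij})$, embedded by $1$, the entries, and the five $4\times4$ Pfaffians. Put
\[
s=x_{45},\quad m=(x_{23},x_{31},x_{12}),\quad a=(x_{14},x_{24},x_{34}),\quad b=(x_{15},x_{25},x_{35}).
\]
Up to signs, the embedding is
\[
(1:s:m:a:b:n:m\cdot a:m\cdot b),\qquad n=sm-a\times b .
\]
Let $L$ be the closure of the $s$-axis. The coordinates $m\cdot a$ and $m\cdot b$ vanish to order two along $L$, so they define members of $|H-2E|$. Modulo these two coordinates, the equations of $X$ can be written as
\[
a=\alpha(m,n),\qquad b=\beta(m,n),\qquad\gamma(m,n)=0,
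\]
where $\gamma$ and the entries of the vectors $\alpha,\beta$ are general linear forms.

To first order along $L$ we have $n=sm$. Hence, over $s\neq\infty$, the surface $E$ coincides with the general divisor $\gamma(m,sm)=0$ of bidegree $(1,1)$ in $\pp^1_s\times\pp^2_m$. The two members of $|H-2E|$ restrict to
\[
m\cdot\alpha(m,sm)\qquad\text{and}\qquad m\cdot\beta(m,sm).
\]
These are two general forms of bidegree $(1,2)$. As $\oo(1,2)$ is very ample, they span a Lefschetz pencil on this smooth non-linear surface. The pencil has singular members, and their nodes lie outside the base locus and outside $s=\infty$.
\end{proof}

\begin{remark}\label{rem:special}
Every $X$ with $g\geq9$ admits a toric model; this is needed only for Theorem~\ref{thm:all}. For $g=9,10$ an ordinary line always exists~\cite{Pro90}. For $g=12$, conics cover $X$, so we may replace $L$ by a smooth conic with trivial normal bundle. Theorem~\ref{thm:double} then holds with target $Q$~\cite[Theorem 2.2]{KP18}. Now $-K_Y|_E$ is the very ample class $(1,2)$ on $\pp^1\times\pp^1$, and $h^0(H-E)-h^0(H-2E)=11-5=6$. So $E$ again embeds in $V$, and the proofs of Lemmas~\ref{lem:normal} and~\ref{lem:g9} apply.
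\end{remark}

\section{\texorpdfstring{Fano threefolds of higher index or with $\rho(X)>1$}{Fano threefolds of higher index or higher Picard rank}}\label{sec:rest}

We first dispose of two families of products.

\begin{lemma}\label{lem:product}
Let $S$ be a smooth del Pezzo surface of degree $2$, or a general one of degree~$1$. Then $\pp^1\times S$ admits a toric model.
\end{lemma}

\begin{proof}
Some $G\in|-K_S|$ has a node. In degree $2$, pull back a general tangent line to the branch quartic. In degree $1$, the system $|-K_S|$ comes from a general pencil of plane cubics. By Lemma~\ref{lem:cubic}, a form $\eta$ with divisor $-G$ is toric. Then $\dlog t\wedge\eta$ is a toric form without zeros on $\pp^1_t\times S$.
\end{proof}

From now on, $X$ is any smooth member of one of the $88$ families, outside the main series and outside \No 9.1 and \No 10.1. We read two facts from the classification~\cite{MM81,IP99}. First, $-K_X$ is very ample and $(-K_X)^3\neq6,12$. Second, $X$ is of one of the following types (see Table~\ref{table}):
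\begin{itemize}
\item[(a)] $X$ has a birational morphism onto $\pp^3$, onto $Q$, or onto a $\pp^1$-bundle over a smooth rational surface;
\item[(b)] $X$ is $V_5$ or its blow-up along a smooth irreducible curve;
\item[(c)] $X$ is $V_4$ or its blow-up along a smooth irreducible curve, or $X$ belongs to one of the families \No 2.18, 3.2, 3.4.
\end{itemize}

\subsection{Free splittings}
A \emph{free splitting} is a relation $-K_X\sim A+B$ with $A$ and $B$ free and nonzero. One clearly exists if the index of $X$ is at least $2$.

\begin{theorem}[{\cite[Theorem 3]{MM81}; see also \cite{MM86,Liu18}}]\label{thm:MM}
A smooth Fano threefold with $\rho\geq2$ and free anticanonical system has a free splitting.
\end{theorem}

The family \No 4.13 was added to the list later, so we check it here. It consists of the blow-ups of $(\pp^1)^3$ along curves of tridegree $(1,1,3)$. Such a curve is the intersection of divisors of types $(1,1,0)$ and $(2,1,1)$. So $(2,1,1)-E$ and $(0,1,1)$ form a free splitting, where $E$ is the exceptional divisor.

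\begin{lemma}\label{lem:split}
There is a free splitting $-K_X\sim A+B$ such that general members of $|A|$ and $|B|$ are smooth rational surfaces, and either one of $A,B$ is big, or both $A^2\cdot B$ and $A\cdot B^2$ are positive.
\end{lemma}

\begin{proof}
Take any free splitting, with $A$ and $B$ general. If a summand, say $A$, is disconnected, then $A\sim rF$ with $r\geq2$, where $|F|$ is a free pencil with connected members. We then pass to the splitting formed by $F$ and the ample divisor $B+(r-1)F$. So we may assume that $A$ and $B$ are smooth and connected. Then
\[
h^1(\oo_A)=h^2(X,-A)=h^1(X,-B)=0 .
\]
The divisor $-K_A\sim B|_A$ is effective, and it is nonzero because the ample divisor $A+B$ is connected. So $A$ is rational by Castelnuovo's criterion, and likewise $B$.

Suppose that neither summand is big and that, say, $A^2\cdot B=0$. By the first paragraph, it suffices to find another free splitting with a big summand. We have $-K_X\cdot A^2=0$, so $A|_A\sim0$ and $B|_A$ is ample. By \S\ref{subsec:surfaces}, we have $B|_B\sim kf$ with $A\cdot f=2$. Hence $h^0(X,B)=k+2$ and $(-K_X)^3=3A\cdot B^2=6k$, so $k\geq3$.

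The system $|B|$ defines a morphism $\phi$ onto a nondegenerate surface $W\subset\pp^{k+1}$, so $\deg W\geq k$. The finite map $A\to W$ has degree at least $2$, since $\phi$ contracts the curves $f$, which cover a dense subset of $X$. As $A\cdot B^2=2k$, this degree is $2$ and $W$ has minimal degree $k$. Thus $W$ is normal, and it is the quotient of the smooth surface $A$ by an involution. It has at worst $A_1$-singularities, so it is not a cone of degree $k\geq3$. Therefore $W$ is a smooth scroll or the Veronese surface. Its hyperplane class is $h+h'$, where $h'$ is a ruling or the class of a line of $\pp^2$, and $h$ is free and big. Then $A+\phi^*h$ and $\phi^*h'$ form a free splitting whose first summand is big.
\end{proof}

\subsection{The three types}

\begin{lemma}\label{lem:ab}
If $X$ is of type {\rm(a)} or {\rm(b)}, then $X$ admits a toric model.
\end{lemma}

\begin{proof}
Let $\pi\colon X\to Y$ be the given birational morphism, and take $A$ and $B$ as in Lemma~\ref{lem:split}. Then $\pi_*A$ and $\pi_*B$ are prime divisors whose sum is anticanonical. In type (a), one of them is a surface of degree at most $2$, or has degree at most $1$ on the fibers of the bundle. In type (b), both are hyperplane sections. Since $-K_X$ has degree $1$ on the curves contracted by $\pi$, one of $A,B$ is then the pullback of a hyperplane section.

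So in all cases one summand, say $|A|$, is good by Lemma~\ref{lem:good}. If $A^2\cdot B>0$, we apply Proposition~\ref{prop:node}(1). Otherwise $A$ is not big, since $B$ is free. Then $B$ is big by Lemma~\ref{lem:split}, and we apply Proposition~\ref{prop:node}(2).
\end{proof}

\begin{lemma}\label{lem:line}
If $X$ is of type {\rm(c)}, then $X$ admits a toric model.
\end{lemma}

\begin{proof}
We choose a free splitting $A+B$ with rational general $B$, and a curve $\ell\subset X$. In each case $|A|$ defines a birational morphism onto a threefold in $\pp^n$, which maps $\ell$ to a line and is an isomorphism over a neighborhood of that line.

\smallskip
\noindent\textit{Case 1: $X$ is $V_4$ or its blow-up.} As in type (b), Lemma~\ref{lem:split} gives a splitting in which $A$ is the pullback of a hyperplane section. Lines cover $V_4$, so a general line $\ell$ avoids the center of the blow-up. Here $(n,A^3,B\cdot\ell)=(5,4,1)$.

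\smallskip
\noindent\textit{Case 2: Families \No 2.18 and \No 3.4.} A member of \No 2.18 is a double cover of $\pp^1\times\pp^2$ branched in bidegree $(2,2)$. Take $A=(1,1)$, which embeds it in the cone over the Segre threefold, and $B=(0,1)$, a conic bundle over a line. Let $\ell$ be a component of a reducible fiber over $\pp^2$. A member of \No 3.4 is the blow-up of a smooth fiber over $\pp^2$; there we subtract the exceptional divisor from $B$. Here $(n,A^3,B\cdot\ell)=(6,6,0)$.

\smallskip
\noindent\textit{Case 3: Family \No 3.2.} Let $M$ be the tautological class of $\pp(\oo(1,1)\oplus\oo^{\oplus2})$ over $\pp^1\times\pp^1$. It maps this bundle onto a quadric of rank $4$ in $\pp^5$, isomorphically over the complement of the vertex line. The threefold $X$ is a member of $|2M+(0,1)|$. Take $A=M|_X$ and $B=(1,0)$. A general $B$ is embedded by $|A|$ as a smooth cubic surface containing the vertex line. Let $\ell$ be a line on such a surface disjoint from the vertex line. Here $(n,A^3,B\cdot\ell)=(5,5,0)$.

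\smallskip
Let $X'$ be the blow-up of $\ell$, with exceptional divisor $E$. Then $-K_{X'}\sim(A-E)+B$. The divisor $A-E$ is free, since it gives the projection from the line to $\pp^{n-2}$. From $\deg N_{\ell/X}=B\cdot\ell-1$ we get
\[
(A-E)^3=A^3-4+B\cdot\ell=1,\ 2,\ 1
\]
in the three cases. So $|A-E|$ maps $X'$ birationally onto $\pp^3$ or onto a quadric in $\pp^4$. It is good by Lemma~\ref{lem:good}(1). Also $(A-E)^2\cdot B>0$, because $A-E$ is big and $B$ is free. Proposition~\ref{prop:node}(1) applies to $X'$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:all}]
A general rational smooth Fano threefold lies in one of the $88$ families of Table~\ref{table}. These are covered by Lemmas~\ref{lem:g9}, \ref{lem:g7}, \ref{lem:product}, \ref{lem:ab}, and~\ref{lem:line}, which proves Theorem~\ref{thm:main}. By Remark~\ref{rem:special}, generality is needed only for \No 1.6 and \No 10.1, which proves Theorem~\ref{thm:all}.
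\end{proof}

\section{Examples and questions}

The following example shows where rationality enters the argument.

\begin{example}
Let $X$ be a smooth cubic threefold. Two hyperplane sections $A$ and $B$ form a free splitting by rational surfaces, and some member of $|A|$ cuts out a nodal curve on $B$. Since $X$ is irrational, it has no toric model. So in Definition~\ref{def:good}, rationality over $\cc(t)$ cannot be weakened to geometric rationality.
\end{example}

Some members of the family \No 10.1 have no toric model~\cite{LMV24}. For the family \No 1.6, our proof leaves the special members open. A positive answer to the next question would settle them.

\begin{question}
Does every smooth member of the family \No 1.6 contain an ordinary line for which the pencil $|H-2E|$ cuts out on $E$ a curve with a node outside the base locus?
\end{question}

\section{Table of the families}

The table sorts the $88$ families by their standard descriptions in~\cite{MM81,IP99}. The numbering is the one used in~\cite{LMV24}.

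\begin{table}[ht]
\caption{Families whose general member is rational}\label{table}
\small
\begin{tabular}{|p{2.9cm}|p{6.6cm}|c|}
\hline
Description & Families & Lemma\\ \hline
Genus $7$ & 1.6 & \ref{lem:g7}\\ \hline
Genus $9,10,12$ & 1.8, 1.9, 1.10 & \ref{lem:g9}\\ \hline
$\pp^1\times S$, $K_S^2\leq2$ & 9.1, 10.1 & \ref{lem:product}\\ \hline
(a), onto $\pp^3$ & 1.17, 2.4, 2.9, 2.12, 2.15, 2.25, 2.27, 2.28, 2.30, 2.33, 2.35, 3.6, 3.11, 3.12, 3.14, 3.16, 3.18, 3.23, 3.25, 3.26, 3.29, 3.30, 4.6, 4.9, 4.12, 5.2 & \ref{lem:ab}\\ \hline
(a), onto $Q$ & 1.16, 2.7, 2.13, 2.17, 2.21, 2.23, 2.29, 2.31, 3.10, 3.15, 3.19, 3.20, 4.4, 5.1 & \ref{lem:ab}\\ \hline
(a), onto a $\pp^1$-bundle & 2.24, 2.32, 2.34, 2.36, 3.3, 3.5, 3.7, 3.8, 3.9, 3.13, 3.17, 3.21, 3.22, 3.24, 3.27, 3.28, 3.31, 4.1, 4.2, 4.3, 4.5, 4.7, 4.8, 4.10, 4.11, 4.13, 5.3, 6.1, 7.1, 8.1 & \ref{lem:ab}\\ \hline
(b) & 1.15, 2.14, 2.20, 2.22, 2.26 & \ref{lem:ab}\\ \hline
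(c) & 1.14, 2.10, 2.16, 2.19; 2.18, 3.4; 3.2 & \ref{lem:line}\\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{AFMY26}

\bibitem[AB92]{AB92} A.~Alzati and M.~Bertolini, \emph{On the rationality of Fano $3$-folds with $B_2\geq2$}, Matematiche (Catania) \textbf{47} (1992).

\bibitem[AFMY26]{AFMY26} E.~Alves da Silva, F.~Figueroa, J.~Moraga, and J.~I.~Y\'a\~nez, \emph{Cluster type smooth Fano threefolds}, arXiv:2610.36656.

\bibitem[ALP23]{ALP23} A.~Avilov, K.~Loginov, and V.~Przyjalkowski, \emph{Coregularity of smooth Fano threefolds}, arXiv:2309.16784.

\bibitem[CK16]{CK16} A.~Corti and A.-S.~Kaloghiros, \emph{The Sarkisov program for Mori fibred Calabi--Yau pairs}, Algebr. Geom. \textbf{3} (2016).

\bibitem[DFK25]{DFK25} A.~Dubouloz, K.~Fujita, and T.~Kishimoto, \emph{Another view on smooth prime Fano threefolds of degree $22$ with infinite automorphism groups}, arXiv:2512.08409.

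\bibitem[Dol12]{Dol12} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[Du24]{Du24} T.~Ducat, \emph{Quartic surfaces up to volume preserving equivalence}, Selecta Math. \textbf{30} (2024); arXiv:2212.02151.

\bibitem[GHK15]{GHK15} M.~Gross, P.~Hacking, and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015).

\bibitem[IP99]{IP99} V.~A.~Iskovskikh and Yu.~G.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[Isk89]{Isk89} V.~A.~Iskovskikh, \emph{Double projection from a line on Fano threefolds of the first kind}, Mat. Sb. \textbf{180} (1989).

\bibitem[Isk96]{Isk96} V.~A.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys \textbf{51} (1996).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

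\bibitem[KP18]{KP18} A.~Kuznetsov and Yu.~Prokhorov, \emph{Prime Fano threefolds of genus $12$ with a $\mathbb G_m$-action and their automorphisms}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), Article 3.

\bibitem[Liu18]{Liu18} J.~Liu, \emph{Seshadri constants of the anticanonical divisors of Fano manifolds with large index}, arXiv:1806.05087.

\bibitem[LMV24]{LMV24} K.~Loginov, J.~Moraga, and A.~Vasilkov, \emph{Toric models of smooth Fano threefolds}, arXiv:2407.09420.

\bibitem[Mir89]{Mir89} R.~Miranda, \emph{The basic theory of elliptic surfaces}, ETS Editrice, Pisa, 1989.

\bibitem[MM81]{MM81} S.~Mori and S.~Mukai, \emph{Classification of Fano $3$-folds with $B_2\geq2$}, Manuscripta Math. \textbf{36} (1981); erratum, \textbf{110} (2003).

\bibitem[MM86]{MM86} S.~Mori and S.~Mukai, \emph{Classification of Fano $3$-folds with $B_2\geq2$, I}, in: Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, 1986.

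\bibitem[Muk89]{Muk89} S.~Mukai, \emph{Biregular classification of Fano $3$-folds and Fano manifolds of coindex $3$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989).

\bibitem[Pan07]{Pan07} I.~Pan, \emph{Sur le sous-groupe de d\'ecomposition d'une courbe irrationnelle dans le groupe de Cremona du plan}, Michigan Math. J. \textbf{55} (2007).

\bibitem[Pro90]{Pro90} Yu.~G.~Prokhorov, \emph{On exotic Fano varieties}, Moscow Univ. Math. Bull. \textbf{45} (1990).

\bibitem[SD72]{SD72} H.~P.~F.~Swinnerton-Dyer, \emph{Rational points on del Pezzo surfaces of degree $5$}, in: Algebraic geometry, Oslo 1970, Wolters-Noordhoff, 1972.

\end{thebibliography}

\end{document}
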